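\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\def\H{\mathbb H}\def\E{\mathbb E}\def\P{\mathbb P}\def\D{\mathscr D}\def\F{\mathscr F}\def\B{\mathscr B}
\def\d{\mathrm d}\def\e{\mathrm e}\def\vv{\varepsilon}\def\nn{\nabla}\def\Ent{\mathrm{Ent}}
\def\<{\langle}\def\>{\rangle}

\title{\bf Gradient Estimates and Pathwise Uniqueness for SDEs in Hilbert Space with Non-Lipschitz Noise and Measurable Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a semi-linear equation in a Hilbert space with non-degenerate multiplicative noise and a locally bounded Borel drift. The eigenvalues of the linear part grow at least like $n^{1/(1-\vv)}$. If the noise coefficient is H\"older continuous of order $\alpha>1-\vv$ and its modulus satisfies an Osgood type condition, then every initial datum gives a unique mild solution, and the semigroup is strong Feller. Under global bounds, the H\"older condition alone yields gradient estimates and Poincar\'e and log-Harnack inequalities whenever the equation is well posed in law. The Osgood condition is necessary, and the exponent $1-\vv$ cannot be lowered: below it the strong Feller property may fail, and a bounded drift may destroy strong solvability.
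\end{abstract}

\section{Introduction}

Let $\H$ and $\bar\H$ be separable infinite-dimensional Hilbert spaces, and let $W$ be a cylindrical Brownian motion on $\bar\H$ with respect to a filtration $(\F_t)_{t\ge0}$. We consider
\begin{equation}\label{E}
\d X_t=\{AX_t+B_t(X_t)+b_t(X_t)\}\d t+Q_t(X_t)\d W_t,
\end{equation}
where $B,b:[0,\infty)\times\H\to\H$ are Borel and $Q:[0,\infty)\times\H\to\mathscr L(\bar\H;\H)$ is strongly measurable. We write $\|\cdot\|$, $\|\cdot\|_{HS}$ and $\|\cdot\|_q$ for the operator, Hilbert--Schmidt and $L^q(\P)$ norms. The basic assumptions are the following.

\begin{enumerate}
\item[{\bf(a1)}] $A$ is self-adjoint, with an orthonormal eigenbasis $Ae_n=-\lambda_ne_n$, $0<\lambda_1\le\lambda_2\le\cdots$, and $\lambda_n\ge cn^{1/(1-\vv)}$ for some $c>0$ and $\vv\in(0,1)$.
\item[{\bf(a2)}] $Q_t(x)Q_t(x)^*$ is invertible, and $|B|+|b|+\|Q\|+\|(QQ^*)^{-1}\|$ is bounded on bounded subsets of $[0,\infty)\times\H$.
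\end{enumerate}
Condition {\bf(a1)} holds if $(-A)^{\vv-1}$ is of trace class. It also holds, with $\vv=\frac12$, for the Dirichlet Laplacian on an interval.

For additive noise, pathwise uniqueness was proved for H\"older drifts in \cite{DF}, and for bounded Borel drifts and almost every initial point in \cite{DFPR}. The recent papers \cite{ABOS,ABGS,LYL} treat H\"older or Dini drifts for much larger classes of additive equations. For multiplicative noise, F.-Y.~Wang \cite{W} proved well-posedness from every initial point, the strong Feller property, gradient estimates and the log-Harnack inequality. He assumed that $b$ is Dini continuous and that $Q$ is of class $C^2$ and asymptotically cylindrical; see \cite{HW} for an extension to equations with delay. For H\"older continuous $Q$, Han \cite{Han} obtained uniqueness in law when the exponent exceeds $1-\vv/2$. Finite-dimensional gradient and Harnack estimates with irregular coefficients can be found in \cite{PW,YZ}.

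We drop all continuity of the drift and determine how rough $Q$ may then be. Let $\D$ be the class of continuous non-decreasing functions $\omega:[0,\infty)\to[0,\infty)$ which vanish only at $0$ and for which $\omega(r)/r$ is non-increasing. The two relevant conditions on $\omega\in\D$ are
\begin{gather}
\int_0^1\Big(\frac r{\omega(r)}\Big)^{2/\vv}\frac{\d r}r=\infty,\label{O}\\
\omega(r)=O(r^\alpha)\ \text{ as } r\to0,\ \text{ for some }\alpha>1-\vv.\label{H}
\end{gather}
\begin{enumerate}
\item[{\bf(a3)}] For each $n\ge1$ there is $\omega_n\in\D$ satisfying \eqref{O} and \eqref{H} such that $\|Q_t(x)-Q_t(y)\|\le\omega_n(|x-y|)$ whenever $t,|x|,|y|\le n$.
\end{enumerate}
For example, $r\log^\gamma(1/r)$ is an admissible modulus near $0$ if and only if $\gamma\le\vv/2$.

\begin{defn}
A mild solution with life time $\zeta$ is a continuous adapted process $(X_t)_{t<\zeta}$, where $\zeta>0$ is a stopping time, such that $\limsup_{t\uparrow\zeta}|X_t|=\infty$ on $\{\zeta<\infty\}$ and
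$$X_t=\e^{tA}X_0+\int_0^t\e^{(t-s)A}(B_s+b_s)(X_s)\d s+\int_0^t\e^{(t-s)A}Q_s(X_s)\d W_s,\qquad t<\zeta.$$
It is \emph{strong} if it is adapted to the completed filtration generated by $X_0$ and $W$.
\end{defn}

When the solution starting from $x$ at time $s$ is unique in law, we put $P_{s,t}f(x)=\E[f(X_t)1_{\{t<\zeta\}}]$ and $P_t=P_{0,t}$. We denote by $\B_b(\H)$ the space of bounded Borel functions.

\begin{thm}\label{T1}
Assume {\bf(a1)}, {\bf(a2)} and {\bf(a3)}.
\begin{enumerate}
\item[$(1)$] For every $\F_0$-measurable $X_0$, equation \eqref{E} has a unique mild solution with life time, and this solution is strong.
\item[$(2)$] $P_tf$ is continuous for all $t>0$ and $f\in\B_b(\H)$.
\item[$(3)$] Suppose that $\sup_x\|Q_t(x)\|$ is locally bounded in $t$ and that
$$\<(B_t+b_t)(x+y),x\>\le\Phi_t(|x|^2)+h_t(|y|),\qquad t\ge0,\ x,y\in\H,$$
where $\Phi,h>0$ increase in both variables and $\int_1^\infty\d r/\Phi_t(r)=\infty$. Then $\zeta=\infty$ a.s.
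\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{W}, whose hypotheses make $Q$ Lipschitz on bounded sets. The non-explosion condition in (3) is Wang's; it is no longer needed for the strong Feller property.

The gradient estimates require global bounds, but not the Osgood condition.
\begin{enumerate}
\item[{\bf(a2')}] There is $\alpha\in(1-\vv,1]$ such that for every $T>0$ and some $L=L(T)$,
\begin{gather*}
|B_t(0)|+|b_t(x)|+\|Q_t(x)\|+\|(Q_tQ_t^*)(x)^{-1}\|\le L,\\
|B_t(x)-B_t(y)|\le L|x-y|,\qquad\|Q_t(x)-Q_t(y)\|\le L|x-y|^\alpha,\qquad t\le T,\ x,y\in\H.
\end{gather*}
\end{enumerate}
Below, $|\nn g|(x)=\limsup_{y\to x}|g(y)-g(x)|/|y-x|$.

\begin{thm}\label{T2}
Assume {\bf(a1)} and {\bf(a2')}. Suppose that \eqref{E} with $b=0$ has uniqueness in law from every time and point; this is automatic if $\alpha>1-\vv/2$ or if {\bf(a3)} holds. Then \eqref{E} has a global weak solution from every time and point, unique in law. For every $T>0$ and $p>1$ there is $C>0$ such that the following hold for $0\le s<t\le T$.
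\begin{enumerate}
\item[$(1)$] For $f\in C_b^1(\H)$,
\begin{equation}\label{G1}
|\nn P_{s,t}f|^p\le CP_{s,t}|\nn f|^p,\qquad P_{s,t}f^2-(P_{s,t}f)^2\le C(t-s)P_{s,t}|\nn f|^2.
\end{equation}
\item[$(2)$] For $f\in\B_b(\H)$, $a\in\mathbb R$ and $x,y\in\H$,
\begin{gather}
|\nn P_{s,t}f|^p\le C(t-s)^{-p/2}P_{s,t}|f-a|^p,\label{G2}\\
P_{s,t}\log f(y)\le\log P_{s,t}f(x)+\frac{C|x-y|^2}{t-s}\qquad\text{if }f>0.\label{LH}
\end{gather}
\end{enumerate}
\end{thm}

With $p=2$ and $a=P_{s,t}f(x)$ these are the gradient, Poincar\'e and log-Harnack inequalities of \cite[Theorem 1.2]{W}. They now hold for Borel $b$ and H\"older $Q$. The last result shows that both \eqref{O} and \eqref{H} are needed.

\begin{thm}\label{T3}
Let $\lambda_n\asymp n^{1/(1-\vv)}$ and $B=0$.
\begin{enumerate}
\item[$(1)$] Let $\omega\in\D$ violate \eqref{O}. There is a time-independent $Q$ with $QQ^*=I$ and $\|Q(x)-Q(y)\|\le C\omega(|x-y|)$ such that \eqref{E} with $b=0$ has no strong solution from any point.
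\item[$(2)$] Let $0<\alpha<1-\vv$ and $\bar\H=\H$. There is $Q$ with $I\le Q\le2I$, having a global modulus $\omega\in\D$ which satisfies \eqref{O} and $\omega(r)\le4r^\alpha$, such that \eqref{E} is strongly well posed for $b=0$, but has no strong solution from $0$ for some bounded Borel $b$.
\item[$(3)$] There is also a time-independent $Q$ with $I\le Q\le 2I$ and a modulus as in $(2)$ such that, for $b=0$, the equation is strongly well posed but $P_t$ is not strong Feller for any $t\in(0,1]$. In particular, \eqref{G2} and \eqref{LH} fail.
\end{enumerate}
\end{thm}

\paragraph{Remark 1.1.}
(1) Weak solutions exist in all these examples, so pathwise uniqueness fails in Theorem \ref{T3}(1) and (2). Thus, among moduli satisfying \eqref{H}, condition \eqref{O} is necessary and sufficient for Theorem \ref{T1}(1). Theorem \ref{T3}(2) shows that Theorem \ref{T1} does not follow from well-posedness of the equation without drift.

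(2) For the heat equation on an interval, the thresholds are $r\log^{1/4}(1/r)$ for pathwise uniqueness and $\alpha=\frac12$ for gradient estimates. As in \cite{W}, continuity of $Q$ refers to the operator norm, so the pointwise multiplication operators of \cite{MP} are not covered.

(3) We do not decide the borderline case $\alpha=1-\vv$. Also, when $1-\vv<\alpha\le1-\vv/2$ and {\bf(a3)} fails, uniqueness in law is a hypothesis of Theorem \ref{T2}.

\medskip
The Zvonkin transform used in \cite{W} needs second derivatives of the semigroup, and we avoid it. We use coupling by change of measure \cite{Wb}, which was applied to H\"older coefficients in \cite{KS,Han}. The new point is that the coupling density is linear in the initial displacement up to a smaller error. This controls second differences, which can be summed over dyadic scales. Pathwise uniqueness then follows from \eqref{LH} by a martingale decomposition in the spirit of Davie \cite{Da} and L\^e \cite{Le}; as in \cite{Da}, a logarithmic loss is harmless. Condition \eqref{O} has the form of Gripenberg's criterion for Abel equations \cite{Gr}. The example for Theorem \ref{T3}(1) is an analogue of the isotropic flows in \cite{LR}. The one for Theorem \ref{T3}(2) realizes Tsirelson's example \cite{Ts} by storing the past in high modes. A different transfer of information between modes appears in \cite{LYL}.

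We use the following standard facts. By {\bf(a1)}, $\|\e^{tA}\|_{HS}^2\le Ct^{\vv-1}$, so the Burkholder--Davis--Gundy (BDG) inequality gives
\begin{equation}\label{BDG}
\Big\|\int_s^t\e^{(t-r)A}\Sigma_r\d W_r\Big\|_q\le C_q(t-s)^{\vv/2}\sup_{s\le r\le t}(\E\|\Sigma_r\|^q)^{1/q},\qquad q\ge2.
\end{equation}
For uniformly bounded integrands, the factorization method \cite{DZ} shows that these convolutions have continuous paths and form a tight family in $C([s,T];\H)$. By the Yamada--Watanabe theorem \cite{On}, pathwise uniqueness implies joint uniqueness in law, and together with weak existence it makes every solution an adapted functional of $(X_0,W)$. Finally, uniqueness of one-time marginals from every time and point implies uniqueness in law, and the Markov property with respect to $(\F_t)$ \cite{SV}.

Section 2 contains dimension-free estimates for smooth equations, from which Theorem \ref{T2} is deduced in Section 3. Section 4 proves pathwise uniqueness under global bounds. Theorems \ref{T1} and \ref{T3} are proved in Sections 5 and 6.

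\section{Derivative estimates in finite dimensions}

In this section $\H$ is finite-dimensional, $A\le0$ is symmetric, and $\|\e^{tA}\|^2_{HS}\le Lt^{\vv-1}$. We consider
\begin{equation}\label{EF}
\d X_t=\{AX_t+F_t(X_t)\}\d t+Q_t(X_t)\d W_t.
\end{equation}
We assume that $F_t(0)$ is bounded and that $F,Q$ are smooth in $x$, with all spatial derivatives bounded. Writing $\hat Q=Q^*(QQ^*)^{-1}$, we also assume, for some $\alpha\in(1-\vv,1)$,
\begin{equation}\label{AF}
|F_t(x)-F_t(y)|\le L(1+|x-y|),\quad\|Q\|+\|\hat Q\|\le L,\quad\|Q_t(x)-Q_t(y)\|\le L|x-y|^\alpha.
\end{equation}
Constants depend only on $\vv,\alpha,L$ and the exponents involved. In particular, they depend neither on the dimension nor on the derivatives of $F$ and $Q$.

Smoothness is used only through two qualitative facts. First, for $f\in C_b^2$ the function $u_t=P_{t,T}f$ is in $C_b^2$, $\nn u$ is bounded and continuous on $[0,T]\times\H$, and $\d u_t(X_t)=\<\nn u_t(X_t),Q_t(X_t)\d W_t\>$. Second, if $X_s=x$ and $|e|=1$, the Bismut--Elworthy--Li formula \cite{EL} provides a centered $\sigma(X_T)$-measurable $S\in L^2$ such that
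\begin{equation}\label{BEL}
\nn_eP_{s,T}f(x)=\E[f(X_T)S],\qquad f\in\B_b(\H).
\end{equation}
We also use that a non-negative continuous martingale $N$ with deterministic $N_0$ satisfies
\begin{equation}\label{Kol}
\E\sup_tN_t^\beta\le(1-\beta)^{-1}N_0^\beta,\qquad0<\beta<1.
\end{equation}

Put $\delta=(\alpha+\vv-1)/3\in(0,\frac13)$ and $\tau(r)=r^{2-2\delta}$ for $r\in(0,1]$. Then
\begin{equation}\label{sc}
r/\sqrt{\tau(r)}=r^\delta,\qquad\tau(r)\le r^{1+\delta},\qquad r^\alpha\tau(r)^{\vv/2}\le r^{1+\delta}.
\end{equation}
The first lemma is stated for initial time $0$; it holds equally for any other initial time.

\begin{lem}\label{L1}
Let $r\in(0,1]$, $\tau=\tau(r)$, $x,\eta\in\H$ and $\kappa=1+|\eta|/r$. Let $X$ solve \eqref{EF} with $X_0=x$. There is a progressively measurable process $v$ such that
$$R_t=\exp\Big(\int_0^t\<v,\d W\>-\frac12\int_0^t|v|^2\d s\Big),\qquad t<\tau,$$
is a uniformly integrable martingale, and its limit $R$ satisfies
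\begin{equation}\label{rep}
P_{0,\tau}\varphi(x+\eta)=\E[R\varphi(X_\tau)],\qquad\varphi\in\B_b(\H).
\end{equation}
Moreover, let $\tilde\P=R\P$, $\tau_0=(1-2^{2\delta-2})\tau$ and $v^\eta_t=1_{\{t<\tau_0\}}\tau_0^{-1}\hat Q_t(X_t)\e^{tA}\eta$. Then for $q\ge2$,
\begin{equation}\label{vb}
\tilde\E\Big(\int_0^\tau|v|^2\d t\Big)^{q/2}\le C_q(\kappa r^\delta)^q,\qquad\tilde\E\Big(\int_0^\tau|v-v^\eta|^2\d t\Big)^{q/2}\le C_q(\kappa r^{2\delta})^q.
\end{equation}
\end{lem}

\begin{proof}
Let $r_i=2^{-i}r$, $\tau_i=(1-2^{2\delta-2})\tau(r_i)$ and $t_i=\sum_{j<i}\tau_j$, so that $t_i\uparrow\tau$. Define $Y$, with $Y_0=x+\eta$, and $D=Y-X$ successively on the intervals $[t_i,t_{i+1}]$ by
\begin{gather*}
\d Y_t=\{AY_t+F_t(Y_t)\}\d t+Q_t(Y_t)(\d W_t-v_t\d t),\\
v_t=\hat Q_t(X_t)\{F_t(Y_t)-F_t(X_t)+z_t\},\qquad z_t=\tau_i^{-1}\e^{(t-t_i)A}D_{t_i}.
\end{gather*}
The coefficients are locally Lipschitz and of linear growth in $Y$, so this is possible. With $\tilde W=W-\int_0^\cdot v\,\d t$ we have, for $t\in[t_i,t_{i+1}]$,
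$$D_t=\Big(1-\frac{t-t_i}{\tau_i}\Big)\e^{(t-t_i)A}D_{t_i}+\int_{t_i}^t\e^{(t-s)A}\{Q_s(Y_s)-Q_s(X_s)\}\d\tilde W_s.$$

Let $\theta_n=t_n\wedge\inf\{t:\int_0^t|v|^2\d s\ge n\}$. We first work up to $\theta_n$ under $R_{\theta_n}\P$, for which $\tilde W$ is a Brownian motion up to that time. Let $\|D_t\|_*$ be the $L^q$ norm of $D_t1_{\{t\le\theta_n\}}$ under this measure, and set
$$d_i=\|D_{t_i}\|_*/r_i,\qquad m_i=\sup_{t\in[t_i,t_{i+1}]}\|D_t\|_*/r_i.$$
These are finite because $Q$ is bounded. By \eqref{BDG} and \eqref{sc},
$$m_i\le d_i+Cr_i^\delta m_i^\alpha,\qquad d_{i+1}\le Cr_i^\delta m_i^\alpha.$$
Since $\alpha<1$, we get $m_i\le C(1+d_i)$ and $d_{i+1}\le Cr_i^\delta(1+d_i)^\alpha$. As $d_0\le\kappa$, induction gives $m_i\le C\kappa$ for all $i$, and $d_i\le C\kappa r_i^\delta$ for $i\ge1$.

Now $v-v^\eta=\hat Q(X)\{F(Y)-F(X)+z1_{\{t\ge t_1\}}\}$. Hence the $L^q$ norm of $(\int_0^{\theta_n}|v-v^\eta|^2\d t)^{1/2}$ is at most
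$$C\sqrt\tau\,(1+\kappa r)+C\sum_{i\ge1}r_id_i\tau_i^{-1/2}\le C\kappa r^{2\delta}.$$
Also $(\int_0^\tau|v^\eta|^2\d t)^{1/2}\le C\kappa r^\delta$. These bounds do not depend on $n$. They give $\sup_n\E[R_{\theta_n}\log R_{\theta_n}]<\infty$, hence uniform integrability, and then \eqref{vb} by monotone convergence. Under $\tilde\P$, the process $Y$ solves \eqref{EF} with noise $\tilde W$, and $D_{t_i}\to0$ in $L^2$. This proves \eqref{rep}.
\end{proof}

\begin{lem}\label{L2}
Let $p>1$, $N\ge2$, $f\in C_b^2$ and $u_t=P_{t,T}f$. Let $r\in(0,1]$, $s+\tau(r)\le T$, $|\eta|\le r$ and $X_s=x$. Then
\begin{gather}
|u_s(x+\eta)-u_s(x)|\le Cr^\delta(P_{s,T}|f|^p(x))^{1/p}+Cr^N\|f\|_\infty,\label{D1}\\
|u_s(x+\eta)-u_s(x)-\nn_\eta u_s(x)|\le Cr^{1+\delta}\Big\|\sup_{s\le t\le s+\tau(r)}|\nn u_t(X_t)|\Big\|_p+Cr^N\|f\|_\infty.\label{D2}
\end{gather}
\end{lem}

\begin{proof}
Take $s=0$ and apply Lemma \ref{L1} with $|\eta|\le2r$. Let $\sigma=\tau\wedge\inf\{t:\int_0^t|v|^2\d s\ge1\}$. All moments of $\sup_{t\le\sigma}R_t^{\pm1}$ are bounded by universal constants. Therefore $\|\xi\|_q\le C\|\xi\|_{L^{2q}(\tilde\P)}$ for $\F_\sigma$-measurable $\xi$. By \eqref{vb} and Markov's inequality, for every $N$,
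$$\P(\sigma<\tau)+\tilde\P(\sigma<\tau)\le Cr^N,\qquad\E|R-R_\sigma|\le2\tilde\P(\sigma<\tau)\le Cr^N.$$
Write $R_\sigma=1+\ell^\eta+\rho^\eta$, where $\ell^\eta=\int_0^\tau\<v^\eta,\d W\>$ is linear in $\eta$ and
$$\rho^\eta=\int_0^\sigma\<(R_t-1)v_t+v_t-v_t^\eta,\d W_t\>-\int_\sigma^\tau\<v^\eta_t,\d W_t\>.$$
By \eqref{vb} and the BDG inequality, $\ell^\eta$ and $\sup_{t\le\sigma}|R_t-1|$ are $O(r^\delta)$ in every $L^q$. Consequently $\|\rho^\eta\|_q\le C_qr^{2\delta}$. Since $\ell^\eta$ and $\rho^\eta$ are centered, \eqref{rep} gives
\begin{equation}\label{lin}
u_0(x+\eta)-u_0(x)=\E\big[(\ell^\eta+\rho^\eta)\{u_\tau(X_\tau)-a\}\big]+O(r^N\|f\|_\infty),\qquad a\in\mathbb R.
\end{equation}
Taking $a=0$ and using H\"older's inequality, we obtain \eqref{D1}.

Let $\Delta(\eta)=u_0(x+2\eta)-2u_0(x+\eta)+u_0(x)$ for $|\eta|\le r$, and let $G$ be the $L^p$ norm in \eqref{D2}. Apply \eqref{lin} to $2\eta$ and $\eta$ with $a=u_0(x)$. The terms $\ell^{2\eta}$ and $2\ell^\eta$ cancel, and $\|u_\tau(X_\tau)-u_0(x)\|_p\le C\sqrt\tau\,G$ by the BDG inequality. So
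$$|\Delta(\eta)|\le Cr^{1+\delta}G+Cr^N\|f\|_\infty.$$
Finally,
$$u_0(x+\eta)-u_0(x)-\nn_\eta u_0(x)=\sum_{j\ge1}2^{j-1}\Delta(2^{-j}\eta).$$
Bounding the $j$-th term with $2^{-j}r$ in place of $r$ proves \eqref{D2}.
\end{proof}

\begin{lem}\label{L3}
If $0<T-s\le1$, the variable $S$ in \eqref{BEL} satisfies $\|S\|_q\le C_q(T-s)^{-1/2}$ for every $q<\infty$. Consequently, for $p>1$,
\begin{equation}\label{RP}
|\nn P_{s,T}f|\le C_p(T-s)^{-1/2}(P_{s,T}|f-a|^p)^{1/p},\qquad f\in\B_b(\H),\ a\in\mathbb R.
\end{equation}
\end{lem}

\begin{proof}
Fix $\beta\in(0,1)$ and $p\in(1,1/\beta)$, and put $\gamma=1/p-\beta>0$. Let $f\in C_b^2$ satisfy $0<\inf f\le f\le1$. Then
$$M:=\sup_{x\in\H,\ 0<T-s\le1}\sqrt{T-s}\,|\nn u_s(x)|\,u_s(x)^{-\beta}<\infty.$$
Given $(s,x)$, put $t=T-s$ and $w=u_s(x)$. Define $r$ by $\tau(r)=c\,t\,w^{2\gamma}$, where $c\le\frac12$ will be fixed below. Note that $r\le\sqrt c\,w^\gamma$. By \eqref{Kol}, the $L^p$ norm in \eqref{D2} is at most $CMt^{-1/2}w^\beta$. So \eqref{D1} and \eqref{D2} give
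$$r|\nn u_s(x)|\le Cr^\delta w^{1/p}+Cr^{1+\delta}Mt^{-1/2}w^\beta+Cr^N.$$
Choose $N\ge1+1/\gamma$ and multiply by $\sqrt t\,r^{-1}w^{-\beta}$. Since $r^{\delta-1}=(ct)^{-1/2}w^{-\gamma}$, we obtain
$$M\le Cc^{-1/2}+Cc^{\delta/2}M.$$
For small $c$ this gives $M\le C$.

By \eqref{BEL} and approximation in $L^2$, it follows that $|\E[S1_E]|\le Ct^{-1/2}\P(E)^\beta$ for all $E\in\sigma(X_T)$. With $E=\{\pm S>y\}$ we get
$$\P(|S|>y)\le2\big(C/(y\sqrt t)\big)^{1/(1-\beta)}.$$
As $\beta<1$ is arbitrary, the moment bounds follow. H\"older's inequality then gives \eqref{RP}.
\end{proof}

\begin{lem}\label{L4}
For every $p>1$ there is $t_0>0$ such that $|\nn P_{s,T}f|\le2(P_{s,T}|\nn f|^p)^{1/p}$ for $0<T-s\le t_0$ and $f\in C_b^1$.
\end{lem}

\begin{proof}
(a) Let $t=T-s\le t_0$, $s'=s+t/2$, $X_s=x$, $|e|=1$ and $e'=\e^{tA/2}e$. Define
$$\Lambda(\varphi)=\nn_eP_{s,T}\varphi(x)-\E\big[(\nn_{e'}P_{s',T}\varphi)(X_{s'})\big].$$
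By \eqref{RP} and duality, $\Lambda(\varphi)=\E[\varphi(X_T)Z]$ for a $\sigma(X_T)$-measurable $Z$ with $\|Z\|_q\le C_qt^{-1/2}$ for all $q<\infty$. We claim that
\begin{equation}\label{Z1}
\|Z\|_1\le Ct^{(\delta-1)/2}.
\end{equation}
Let $\varphi\in C_b^2$ with $|\varphi|\le1$, put $g=P_{\cdot,T}\varphi$, and define $r$ by $\tau(r)=t/4$. Let $Y$ solve \eqref{EF} with the same noise and $Y_s=x+re$. By \eqref{BDG} and \eqref{sc}, the quantity $m=\sup_{[s,s']}\|Y-X\|_2/r$ satisfies $m\le C+Ctm+Cm^\alpha$. Thus $m\le C$ if $t_0$ is small, and the same estimates give
$$\|Y_{s'}-X_{s'}-re'\|_2\le Cr^{1+\delta}.$$
By \eqref{RP}, $|\nn g|\le Ct^{-1/2}$ up to time $T-t/4$. Use \eqref{D2} at the times $s$ and $s'$. Up to errors $O(r^{1+\delta}t^{-1/2})$,
$$r\nn_eg_s(x)\approx\E[g_{s'}(Y_{s'})-g_{s'}(X_{s'})]\approx\E[g_{s'}(X_{s'}+re')-g_{s'}(X_{s'})]\approx r\E\nn_{e'}g_{s'}(X_{s'}).$$
Since $r\le\sqrt t$, this proves \eqref{Z1}. Fix $p_1\in(1,p)$. Interpolating between \eqref{Z1} and the $L^q$ bounds, we find $\gamma>0$ such that
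\begin{equation}\label{Z2}
|\Lambda(\varphi)|\le Ct^{\gamma-1/2}\|\varphi(X_T)\|_{p_1}.
\end{equation}

(b) By mollification we may take $f\in C_b^2$. Let $u_s=P_{s,T}f$ and $w_s=P_{s,T}(|\nn f|^p+a)$ with $a>0$. Let $M<\infty$ be the supremum of $|\nn u_s(x)|w_s(x)^{-1/p}$ over $x\in\H$ and $0<T-s\le t_0$. The BDG inequality and \eqref{Kol} give
$$\|f(X_T)-u_s(x)\|_{p_1}\le C\sqrt t\,Mw_s(x)^{1/p}.$$
Applying \eqref{Z2} to $\varphi=f-u_s(x)$, we get
$$|\nn u_s(x)|\le\E|\nn u_{s'}(X_{s'})|+Ct^\gamma Mw_s(x)^{1/p}.$$
Iterate this along the times $T-2^{-k}t$, using that $w_\cdot(X_\cdot)^{1/p}$ is a supermartingale. The result is
$$|\nn u_s(x)|\le\E|\nn f(X_T)|+Ct^\gamma Mw_s(x)^{1/p}.$$
Hence $M\le1+Ct_0^\gamma M$, so $M\le2$ for small $t_0$. Now let $a\downarrow0$.
\end{proof}

Let $\Ent(\nu|\mu)$ be the relative entropy, and let $\mathbf h(\mu,\nu)^2=\int(\sqrt{\d\mu}-\sqrt{\d\nu})^2$. Recall that $\mathbf h(\mu,\nu)^2\le\Ent(\nu|\mu)$.

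\begin{lem}\label{L5}
For $0<T-s\le1$ and $x,y\in\H$,
\begin{equation}\label{Ent}
\Ent\big(P_{s,T}(y,\cdot)\,|\,P_{s,T}(x,\cdot)\big)\le\frac{C|x-y|^2}{T-s}.
\end{equation}
\end{lem}

\begin{proof}
Put $t=T-s$, $\eta=y-x$, $\mu=P_{s,T}(x,\cdot)$ and $\nu=P_{s,T}(y,\cdot)$. If Lemma \ref{L1} is applied with $\tau(r)\le t$, then $\frac{\d\nu}{\d\mu}(X_T)=\E[R|X_T]$, and $\log R=\int\<v,\d\tilde W\>+\frac12\int|v|^2$ under $\tilde\P$. Define $r_0$ by $\tau(r_0)=t$.

If $|\eta|\ge r_0$, take $r=r_0$. Jensen's inequality and \eqref{vb} give
$$\Ent(\nu|\mu)\le\tilde\E\log R\le C\kappa^2r_0^2/t\le C|\eta|^2/t.$$

If $0<|\eta|<r_0$, take $r=|\eta|$. The function $\Psi(z)=z\log^+(z/2)$ is convex, and $z\log z-z+1\le C(\sqrt z-1)^2+2\Psi(z)$. Therefore
$$\Ent(\nu|\mu)\le C\mathbf h(\mu,\nu)^2+2\E\Psi(R).$$
With $q=2/\delta$, \eqref{vb} gives $\E\Psi(R)\le C\tilde\E|\log R|^q\le C|\eta|^2$. To bound $\mathbf h$, take a finite Borel partition $(E_i)$ and let $p_i(\theta)=P_{s,T}1_{E_i}(x+\theta\eta)$. By \eqref{BEL} and Lemma \ref{L3}, $\sum_i(p_i')^2/p_i\le C|\eta|^2/t$. Integrating in $\theta$ yields
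$$\sum_i\big(\sqrt{p_i(1)}-\sqrt{p_i(0)}\big)^2\le C|\eta|^2/t.$$
The supremum of the left side over all partitions is $\mathbf h(\mu,\nu)^2$.
\end{proof}

By the semigroup property and Jensen's inequality, \eqref{RP}, \eqref{Ent} and the first inequality in \eqref{G1} hold on any bounded time interval, with constants depending also on its length. The second inequality in \eqref{G1} follows from the first, because
$$P_{s,t}f^2-(P_{s,t}f)^2=\int_s^tP_{s,r}|Q_r^*\nn P_{r,t}f|^2\d r.$$

\section{Proof of Theorem \ref{T2}}

Since $Q$ is bounded, we may decrease $\alpha$ slightly and assume $\alpha<1$. We work on a fixed interval $[0,T]$.

(a) \emph{Approximation.} Suppose first that each $b_t$ is continuous. Let $\pi_n$ be the projection onto $\H_n=\mathrm{span}\{e_1,\dots,e_n\}$. Let $\nu_n$ be a probability measure on $\H_n$ with a smooth density supported in $\{|z|\le1/n\}$. For $x\in\H_n$ put
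$$F^n_t(x)=\int\pi_n(B_t+b_t)(x+z)\nu_n(\d z),\qquad Q^n_t(x)=\int\pi_nQ_t(x+z)\nu_n(\d z).$$
We have $\|Q_t^n(x)-\pi_nQ_t(x)\|\le Ln^{-\alpha}$. So for large $n$ these coefficients satisfy the assumptions of Section 2, with a constant in \eqref{AF} independent of $n$. Let $P^n$ be the associated semigroup.

The solutions $X^n$ with $X_s^n=\pi_nx$ have bounded moments and are tight in $C([s,T];\H)$ by the factorization method. If $\H_n\ni x_n\to x$, then $F^n_t(x_n)\to(B_t+b_t)(x)$ and $Q_t^n(x_n)^*e_k\to Q_t(x)^*e_k$ for each $k$. Hence every limit point solves the martingale problem of \eqref{E} and gives a weak solution, as in \cite[Chapter 8]{DZ}. This argument uses only the continuity of $Q_t$, not the value of $\alpha$.

In particular, weak solutions exist for $b=0$. Since $\hat Qb$ is bounded, Girsanov's theorem transfers weak existence and uniqueness in law to every bounded Borel $b$.

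(b) \emph{Uniqueness in law for $\alpha>1-\vv/2$} (compare \cite{Han}). Let $X$ be any weak solution with $b=0$ and $X_s=x$. For $f\in C_b^1(\H)$, the functions $P^n_{r,t}f$ are Lipschitz uniformly in $r$ and $n$, by Lemma \ref{L4}. Divide $[s,t]$ into steps of a small length $\tau$. On each step, compare $\pi_nX$ with the solution of the $n$-th equation that has the same noise and the same value at the left endpoint. By \eqref{BDG}, their maximal $L^2$ distance $m_n$ on this step satisfies
$$m_n\le C\tau m_n+C\tau^{\vv/2}m_n^\alpha+o(1)\qquad(n\to\infty).$$
So $\limsup_nm_n\le C\tau^{\vv/(2-2\alpha)}$. Summing over the steps, we obtain
$$\limsup_{n\to\infty}|\E f(X_t)-P^n_{s,t}f(\pi_nx)|\le C\tau^{\vv/(2-2\alpha)-1}.$$
The right side tends to $0$ with $\tau$, so the marginals of $X$ are unique.

Under {\bf(a3)}, uniqueness in law follows from Theorem \ref{T1}. This is not circular: the proof of that theorem verifies uniqueness in law directly where it is needed.

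(c) \emph{The inequalities.} Let each $b_t$ be continuous. By (a) and uniqueness in law, $P^n_{s,t}(\pi_nx,\cdot)\to P_{s,t}(x,\cdot)$ weakly. Put $x_\theta=x+\theta(y-x)$. Integrating the estimates of Section 2 along segments and letting $n\to\infty$, we get
\begin{align}
|P_{s,t}f(y)-P_{s,t}f(x)|^p&\le C|x-y|^p\int_0^1P_{s,t}|\nn f|^p(x_\theta)\d\theta,&&f\in C_b^1,\label{I1}\\
|P_{s,t}f(y)-P_{s,t}f(x)|^p&\le\frac{C|x-y|^p}{(t-s)^{p/2}}\int_0^1P_{s,t}|f-a|^p(x_\theta)\d\theta,&&f\in C_b.\label{I2}
\end{align}
The Poincar\'e inequality in \eqref{G1} also passes to the limit. So does \eqref{Ent}, by lower semicontinuity of the entropy.

Now let $b$ be Borel. Let $P^0$ be the semigroup for $b=0$, and fix $s,x,y$. Choose continuous maps $b^k$, with $|b^k|\le L$, that converge to $b$ almost everywhere for the finite measure
$$\Big\{P^0_{s,r}(x,\d z)+P^0_{s,r}(y,\d z)+\int_0^1P^0_{s,r}(x_\theta,\d z)\d\theta\Big\}\d r\qquad\text{on }[s,T]\times\H.$$
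By Girsanov's formula, the corresponding laws converge in total variation for the initial points $x$, $y$ and almost every $x_\theta$. Hence the four inequalities hold for $b$.

Inequality \eqref{I2} extends to $f\in\B_b(\H)$ by approximation in $L^p$. By \eqref{Ent}, $P_{s,t}(x,\cdot)$ is continuous in $x$ in total variation. Letting $y\to x$ in \eqref{I1} and \eqref{I2} gives \eqref{G1} and \eqref{G2}. Finally, \eqref{LH} follows from \eqref{Ent} and the inequality $\nu(\log f)\le\log\mu(f)+\Ent(\nu|\mu)$.\qed

\section{Pathwise uniqueness}

Throughout this section we assume {\bf(a1)}, $B=0$, and
\begin{equation}\label{GL}
|b|+\|Q\|+\|(QQ^*)^{-1}\|\le L,\qquad\|Q_t(x)-Q_t(y)\|\le\omega(|x-y|),\quad\omega\in\D.
\end{equation}

\begin{prp}\label{P}
Pathwise uniqueness holds for \eqref{E}, from any initial time, in each of the following cases:
\begin{enumerate}
\item[$(1)$] $b=0$ and $\omega$ satisfies \eqref{O};
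\item[$(2)$] $\omega$ satisfies \eqref{O} and \eqref{H}.
\end{enumerate}
\end{prp}

Let $X,Y$ be solutions on $[0,T]$ with the same noise and $X_0=Y_0$. Put
$$D=Y-X,\qquad I_{s,t}=\int_s^t\e^{(t-r)A}\{b_r(Y_r)-b_r(X_r)\}\d r.$$
Fix $t^*\le T$ and $\rho\in(0,\frac12]$ such that $\|D_r\|_2\le\rho$ for all $r\le t^*$. Let $J=\lceil2\log_2(1/\rho)\rceil$ and $h\in(0,1]$. For $r\le t^*$ and $a\in(0,h]$, write $a_j=2^{-j}a$ and $r_j=(r-a_j)^+$, and set
$$m=\sup_{r\le t^*,\ 0<a\le h}\Big\|\sup_{j\ge0}|D_{r_j}|\Big\|_2.$$
This is finite because $b$ and $Q$ are bounded.

\begin{lem}\label{L6}
Suppose that \eqref{E} is well posed in law and that \eqref{Ent} holds. If $0\le s<t\le t^*$ and $t-s\le h$, then $\|I_{s,t}\|_2\le C\sqrt{J(t-s)}\,(m+\rho)$.
\end{lem}

\begin{proof}
Take $a=t-s$ and let $M_j(r)=\E[b_r(Y_r)-b_r(X_r)|\F_{r_j}]$. We first show that
\begin{equation}\label{Car}
\sum_{j=0}^Ja_j\E|M_j(r)|^2\le Cm^2.
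\end{equation}
For a bounded $\H$-valued function $\varphi$, the Cauchy--Schwarz inequality gives
$$|\mu(\varphi)-\nu(\varphi)|\le\mathbf h(\mu,\nu)\big\{\|\varphi-\mu(\varphi)\|_{L^2(\mu)}+\|\varphi-\mu(\varphi)\|_{L^2(\nu)}\big\}.$$
Consequently,
\begin{equation}\label{HV}
|\mu(\varphi)-\nu(\varphi)|^2\le8\,\mathbf h(\mu,\nu)^2\{\mathrm{Var}_\mu\varphi+\mathrm{Var}_\nu\varphi\}\qquad\text{if }\mathbf h(\mu,\nu)\le\tfrac12.
\end{equation}

If $r_j=0$, then $M_j(r)=0$ by the Markov property. Otherwise $r_{j+1}-r_j=a_j/2$, and we apply \eqref{HV} with
$$\varphi=P_{r_{j+1},r}b_r,\qquad\mu=P_{r_j,r_{j+1}}(X_{r_j},\cdot),\qquad\nu=P_{r_j,r_{j+1}}(Y_{r_j},\cdot).$$
By \eqref{Ent}, $\mathbf h(\mu,\nu)^2\le C|D_{r_j}|^2/a_j$. When this bound exceeds $\frac14$, we use $|M_j(r)|\le2L$ instead. In all cases,
\begin{equation}\label{Mj}
a_j|M_j(r)|^2\le C|D_{r_j}|^2V_j+Ca_j1_{\{a_j\le C|D_{r_j}|^2\}}.
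\end{equation}
Here $V_j$ is the sum, over $Z=X$ and $Z=Y$, of
$$\E\Big[\big|\E[b_r(Z_r)|\F_{r_{j+1}}]-\E[b_r(Z_r)|\F_{r_j}]\big|^2\,\Big|\,\F_{r_j}\Big].$$

Let $D_j^*=\max_{i\le j}|D_{r_i}|$ and $D^*_{-1}=0$. The last terms in \eqref{Mj} sum to at most $C(D_J^*)^2$, because $(a_j)$ is geometric. Orthogonality of martingale increments gives $\E[\sum_{j\ge i}V_j|\F_{r_i}]\le2L^2$. Hence
$$\E\sum_{j=0}^J(D_j^*)^2V_j=\E\sum_{i=0}^J\{(D_i^*)^2-(D_{i-1}^*)^2\}\sum_{j=i}^JV_j\le2L^2m^2.$$
This proves \eqref{Car}.

Now write $b_r(Y_r)-b_r(X_r)=\sum_{j=0}^{J+1}\xi_j(r)$, where $\xi_0=M_0$, $\xi_j=M_j-M_{j-1}$ for $1\le j\le J$, and $\xi_{J+1}$ is the remainder. Each $\xi_j(r)$ is $\F_r$-measurable, and $\E[\xi_j(r)|\F_{r_{j-1}}]=0$ for $j\ge1$. So $\e^{(t-r)A}\xi_j(r)$ and $\e^{(t-r')A}\xi_j(r')$ are orthogonal in $L^2$ when $|r-r'|>2a_j$. It follows that
$$\Big\|\int_s^t\e^{(t-r)A}\xi_j(r)\d r\Big\|_2^2\le4a_j\int_s^t\E|\xi_j(r)|^2\d r.$$
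For $j=0$ the same bound is the Cauchy--Schwarz inequality. We have $\E|\xi_j|^2\le\E|M_j|^2$ for $j\le J$, as well as $\E|\xi_{J+1}|^2\le4L^2$ and $a_{J+1}\le\rho^2$. Summing over $j$ and using \eqref{Car}, we conclude that
$$\|I_{s,t}\|_2\le2\Big((J+1)\int_s^t\sum_{j=0}^Ja_j\E|M_j(r)|^2\d r\Big)^{1/2}+C\rho\sqrt a\le C\sqrt{Ja}\,(m+\rho).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
We give the same argument twice, first in case (1) and then in case (2). In case (1), $I_{s,t}=0$. Once case (1) is proved, the equation with $b=0$ has uniqueness in law. In case (2), Section 3 then gives well-posedness in law and \eqref{Ent}, so that Lemma \ref{L6} applies.

Since $\omega(y)^2\le\omega(\rho)^2(1+y^2/\rho^2)$, we have $\E\,\omega(|D_r|)^2\le2\omega(\rho)^2$ for $r\le t^*$. Thus in both cases, for $s<t\le t^*$ with $t-s\le h$,
\begin{equation}\label{inc}
\|D_t-\e^{(t-s)A}D_s\|_2\le C\omega(\rho)(t-s)^{\vv/2}+C\sqrt{J(t-s)}\,(m+\rho).
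\end{equation}
As $\e^{tA}$ is a contraction,
$$\sup_j|D_{r_j}|\le|D_{r_0}|+\sum_{j\ge0}|D_{r_{j+1}}-\e^{(r_{j+1}-r_j)A}D_{r_j}|.$$
So \eqref{inc} gives $m\le\rho+C\omega(\rho)h^{\vv/2}+C\sqrt{Jh}\,(m+\rho)$. Take
$$h=h(\rho):=c\min\{(\rho/\omega(\rho))^{2/\vv},\,1/J\}$$
with a small constant $c$ independent of $\rho$. Then $m\le2\rho$, and the right side of \eqref{inc} is at most $\rho/4$.

Suppose that the continuous function $t\mapsto\|D_t\|_2$ does not vanish on $[0,T]$. For large $n$, let $T_n\le T$ be the first time at which it equals $2^{-n}$. The above, with $t^*=T_n$ and $\rho=2^{-n}$, shows that $T_n-T_{n+1}>h(2^{-n})$. Therefore $\sum_nh(2^{-n})<\infty$.

On the other hand, the sequence $y_n=(2^n\omega(2^{-n}))^{-2/\vv}$ is non-increasing, and $\sum y_n=\infty$ by \eqref{O}. Cauchy's condensation test gives $\sum_k2^ky_{2^k}=\infty$. Hence $\sum_k\min\{2^ky_{2^k},1\}=\infty$, and by the same test $\sum_n\min\{y_n,1/n\}=\infty$. This is a contradiction.
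\end{proof}

\section{Proof of Theorem \ref{T1}}

Replacing $b$ by $B+b$, we may assume $B=0$.

(a) Let $p_n$ be the nearest-point projection onto $\{|x|\le n\}$, which is $1$-Lipschitz. The coefficients $b_{t\wedge n}\circ p_n$ and $Q_{t\wedge n}\circ p_n$ satisfy \eqref{GL} with $\omega=\omega_n$. By Proposition \ref{P}, Section 3 and the Yamada--Watanabe theorem, the truncated equation has a unique strong solution $X^{[n]}$ starting from $X_0$.

Any process solving the truncated equation up to a stopping time $\sigma$ agrees with $X^{[n]}$ on $[0,\sigma]$. Indeed, the joint law of the solution and the noise started at $(s,x)$ is unique, hence measurable in $(s,x)$. So on an enlarged space the process can be continued to a global solution, driven by a noise that equals $W$ up to $\sigma$. This continuation is the same adapted functional of $X_0$ and its noise as $X^{[n]}$ is.

Let $\zeta_n=n\wedge\inf\{t:|X^{[n]}_t|\ge n\}$. By the above, $\zeta_n$ is non-decreasing and the processes $X^{[n]}$ are consistent up to $\zeta_n$. They define a strong mild solution with life time $\zeta=\lim_n\zeta_n$, and every mild solution coincides with it. This proves (1).

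(b) Let $|f|\le1$, $0<s<t\wedge n$ and $g=P_{s,t}f$. Let $P^{[n]}$ be the semigroup of the truncated equation. By the Markov property,
$$|P_tf(y)-P^{[n]}_{0,s}g(y)|\le2\P(\zeta_n\le s\,|\,X_0=y).$$
The truncated coefficients are bounded, so the right side tends to $0$ as $s\downarrow0$, uniformly in $|y|\le n-1$. Each $P^{[n]}_{0,s}g$ is continuous by \eqref{Ent}. This proves (2).

(c) We follow \cite{W}. The process $\xi_t=\int_0^t\e^{(t-s)A}1_{\{s<\zeta\}}Q_s(X_s)\d W_s$ is continuous on $[0,T]$. Before time $\zeta$, $Y=X-\xi$ is a mild solution of $Y'=AY+b_t(Y+\xi)$. Hence, for $t<T\wedge\zeta$,
$$|Y_t|^2\le|X_0|^2+2Th_T\Big(\sup_{s\le T}|\xi_s|\Big)+2\int_0^t\Phi_T(|Y_s|^2)\d s.$$
By Bihari's inequality, $Y$ and therefore $X$ are bounded on $[0,T\wedge\zeta)$. So $\zeta>T$ a.s.\ for every $T$.\qed

\section{Proof of Theorem \ref{T3}}

\begin{proof}[Proof of $(1)$]
(a) \emph{The coefficient.} Put
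$$K_k=\min_{0\le j\le k}2^{(k-j)/2}\,2^j\omega(2^{-j}),\qquad K_{-1}=0.$$
Then $K_k\le K_{k+1}\le\sqrt2K_k$ for $k\ge0$. Since \eqref{O} fails,
$$\sum_kK_k^{-2/\vv}\le\sum_k\sum_{j\le k}2^{-(k-j)/\vv}(2^j\omega(2^{-j}))^{-2/\vv}<\infty.$$
Let $a_k^2=4^{-k}(K_k^2-K_{k-1}^2)$. Infinitely many $a_k$ are non-zero. Multiplying $\omega$ by a constant, we may assume $\sum_ka_k^2=1$.

The Gaussian kernel is positive definite \cite{Sc}. So there are a separable Hilbert space $\mathbb G$ and a map $\Gamma:\H\to\mathbb G$ with $\<\Gamma(x),\Gamma(y)\>=\e^{-|x-y|^2}$. Identify $\bar\H$ with $\bigoplus_{k\ge0}\H\otimes\mathbb G$, write $W=(W^k)_{k\ge0}$ accordingly, and define
$$Q(x)^*z=\big(a_k\,z\otimes\Gamma(2^kx)\big)_{k\ge0},\qquad z\in\H.$$
Then $QQ^*=I$, and $(Q(x)-Q(y))(Q(x)-Q(y))^*=\sigma(|x-y|)^2I$, where
$$\sigma(r)^2=2\sum_ka_k^2(1-\e^{-4^kr^2}).$$
The function $\sigma$ is bounded and belongs to $\D$. From $1\wedge u\le2(1-\e^{-u})\le2(1\wedge u)$ we get
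\begin{equation}\label{sig}
2^{-n}K_n\le\sigma(2^{-n})\le2^{1-n}K_n\le2\omega(2^{-n}).
\end{equation}
In particular $\sigma\le C\omega$.

(b) \emph{Resampling.} Suppose that $X$ is a strong solution from some point. Let $X'$ be the same functional of the noise obtained by replacing $(W^k)_{k\ge m}$ with an independent copy, and put $D=X'-X$. Since $X_t$ is a square integrable function of $W$, martingale convergence gives
\begin{equation}\label{res}
\lim_{m\to\infty}\E|D_t|^2=0.
\end{equation}
On the other hand, $D_t=\int_0^t\e^{(t-s)A}\Sigma_s\d\mathbf W_s$, where $\mathbf W$ collects all the noises, $\Sigma_s\Sigma_s^*=\sigma_s^2I$, and
$$\sigma_s^2=2\sum_{k<m}a_k^2(1-\e^{-4^k|D_s|^2})+2\sum_{k\ge m}a_k^2.$$
Thus $\sigma_s\ge\sigma(|D_s|)$, and $\sigma_s$ is bounded below by a positive constant depending on $m$.

Since $\lambda_n\le Cn^{1/(1-\vv)}$, there are $t_0,c>0$ such that $\|\e^{uA}\|_{HS}^2-4\ge cu^{\vv-1}$ for $u\le t_0$. Fix $t\le t_0$ and $a>0$, and let
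$$U_s=a+\Big|\int_0^s\e^{(t-r)A}\Sigma_r\d\mathbf W_r\Big|^2,\qquad s\le t.$$
The drift of $U$ is $\sigma_s^2\|\e^{(t-s)A}\|_{HS}^2$, and $\d\<U\>_s\le4\sigma_s^2U_s\d s$. By It\^o's formula and the Cauchy--Schwarz inequality,
$$\frac{\d}{\d s}\E U_s^{-1}\le-c(t-s)^{\vv-1}\E[\sigma_s^2U_s^{-2}]\le-c(t-s)^{\vv-1}\frac{(\E U_s^{-1})^2}{\E\sigma_s^{-2}}.$$
Integrating this and letting $a\downarrow0$, we obtain
\begin{equation}\label{Vol}
V(t):=\frac1{\E|D_t|^{-2}}\ge c\int_0^t\frac{(t-s)^{\vv-1}}{\E\sigma_s^{-2}}\,\d s,\qquad0<t\le t_0.
\end{equation}
In particular $\inf_{[t_0/2,t_0]}V>0$.

If $V(s)\ge4^{-n}$, then by \eqref{sig},
$$\E\sigma_s^{-2}\le\sigma(2^{-n})^{-2}\,\E[1+4^{-n}|D_s|^{-2}]\le2\cdot4^nK_n^{-2}.$$
So by \eqref{Vol}, $V\ge4^{-n}$ on $[s,t_0]$ implies $V\ge4^{1-n}$ on $[s+h_n,t_0]$, where $h_n=CK_n^{-2/\vv}$. Choose $n_0$ with $\sum_{n>n_0}h_n\le t_0/2$; it does not depend on $m$. Descending from a sufficiently large $n$, we find
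$$\E|D_{t_0}|^2\ge V(t_0)\ge4^{-n_0}\qquad\text{for every }m.$$
This contradicts \eqref{res}.
\end{proof}

For (2) and (3), let $0<\alpha<1-\vv$ and $\bar\H=\H$. Let $\xi$ be the stationary solution of $\d\xi=A\xi\,\d t+\d W$, with $\xi_0$ independent of $W$. For $k\ge1$, let $\Pi$ be the projection onto the block $\mathrm{span}\{e_n:2^k\le n<2^{k+1}\}$, and put
$$\Lambda=\lambda_{2^k},\qquad\rho=\E|\Pi\xi_0|\asymp\Lambda^{-\vv/2},\qquad w=\rho^{1/(1-\alpha)},\qquad d=4w/\rho=4w^\alpha.$$
Then $w\asymp\Lambda^{\theta-1/2}$, where $\theta=\frac12(1-\frac\vv{1-\alpha})>0$. We take $k$ so large that $d\le1$. Let $\psi$ equal $0$ on $[0,\rho+w]$ and $1$ on $[\rho+2w,\infty)$, and let it be linear in between. The next lemma shows that a block can store one bit.

\begin{lem}\label{L7}
Let $G=\{\sup_{t\le1}||\Pi\xi_t|-\rho|\le w/2\}$.
\begin{enumerate}
\item[$(1)$] $\P(G)\to1$ as $k\to\infty$.
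\item[$(2)$] Let $Z$ solve $\d Z=AZ\,\d t+\{1+d\,\psi(|Z|)\}\Pi\,\d W$ in $\Pi\H$ on $[s,1]$, and let $\beta\in\{0,1\}$ be $\F_s$-measurable. Then, a.s.\ on $G\cap\{|Z_s-(1+d\beta)\Pi\xi_s|\le w/4\}$, we have $\psi(|Z_t|)=\beta$ for all $t\in[s,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y_t=|\Pi\xi_t|-\rho$. Gaussian concentration gives $\|y_t\|_q\le C_q\Lambda^{-1/2}$. Since the block has dimension at most $C\Lambda$, we also have $\|y_t-y_s\|_q\le C_q(\Lambda|t-s|)^{1/2}$. Hence
$$\|y_t-y_s\|_q\le C_q\Lambda^{(\theta-1)/2}|t-s|^{\theta/4}.$$
Kolmogorov's criterion with $q>4/\theta$ gives $\E\sup_{t\le1}|y_t|\le C\Lambda^{(\theta-1)/2}=o(w)$. This proves (1).

For (2), consider
$$\bar Z_t=(1+d\beta)\Pi\xi_t+\e^{(t-s)A}\{Z_s-(1+d\beta)\Pi\xi_s\}.$$
It solves the same Lipschitz equation as $Z$ for as long as $\psi(|\bar Z_t|)=\beta$. On the given event, $|\bar Z_t|\le\rho+\frac34w$ if $\beta=0$, and $|\bar Z_t|\ge(1+d)(\rho-\frac w2)-\frac w4>\rho+2w$ if $\beta=1$. So $Z=\bar Z$ there, and the claim follows.
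\end{proof}

We now choose $k_1<k_2<\cdots$ successively, each sufficiently large, and attach the index $j$ to the objects belonging to $k_j$. Both examples have the form
$$Q_t(x)=I+\sum_jd_j\,g_j(t,x)\,\Pi_j,$$
where $g_j$ takes values in $[0,1]$ and is $w_j^{-1}$-Lipschitz in $x$. Then $I\le Q\le2I$, and $Q$ has the modulus
$$\omega(r)=\sup_jd_j\min\{1,r/w_j\}\le4r^\alpha,\qquad\omega\in\D.$$
On $[w_jd_{j+1}/d_j,\,w_j]$ we have $\omega(r)=d_jr/w_j$. This interval contributes $(w_j/d_j)^{2/\vv}\log(d_j/d_{j+1})$ to the integral in \eqref{O}, which is at least $1$ if $k_{j+1}$ is large. So \eqref{O} holds. By Proposition \ref{P}(1) and Section 3(a), the equation with $b=0$ is strongly well posed.

\begin{proof}[Proof of $(3)$]
Take $g_j(t,x)=\psi_j(|\Pi_jx|)$, and arrange that $\P(\bigcap_jG_j)\ge\frac34$. Choose $x\in\H$ with $\P(\bigcap_jG_j\,|\,\xi_0=x)\ge\frac34$, and let $f(y)=\sup_j\psi_j(|\Pi_jy|)$. By Lemma \ref{L7}(2), for $t\in(0,1]$ and all $j$,
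$$P_tf(x)\le\tfrac14,\qquad P_tf(x+d_j\Pi_jx)\ge\tfrac34.$$
Since $d_j\Pi_jx\to0$, the function $P_tf$ is discontinuous at $x$.
\end{proof}

\begin{proof}[Proof of $(2)$]
(a) \emph{The coefficients.} Put $\ell_j=\sqrt{w_j}$, $t_j=2\ell_j$ and $u_j=\Lambda_j^{\theta-1}$. Note that $u_j/w_j^2\to0$ as $k_j\to\infty$. We require $t_1+u_1\le1$ and $t_{j+1}+u_{j+1}\le\ell_j$. Let
$$\chi_j(y)=1\wedge\Big(w_j^{-1}\,\mathrm{dist}\Big(y,\bigcup_{i\in\mathbb Z}[2i\ell_j,(2i+1)\ell_j]\Big)\Big),\qquad
g_j(t,x)=\begin{cases}\chi_j(\<x,e_1\>),&t<t_j+u_j,\\ \psi_j(|\Pi_jx|),&t\ge t_j+u_j.\end{cases}$$
Define
$$b_t(x)=\e^{\lambda_1(t_j-t)}\psi_{j+1}(|\Pi_{j+1}x|)\,e_1\qquad\text{for }t\in[\ell_j,t_j),$$
and $b_t=0$ at all other times. Then $|b|\le\e^{\lambda_1}$.

(b) \emph{Storing a bit.} Let $X$ be any solution with $X_0=0$. Put $z_t=\<X_t,e_1\>$, and let $\beta_j\in\{0,1\}$ be the parity of $\lfloor z_{t_j}/\ell_j\rfloor$. Let $E_j$ be the event on which $G_j$ occurs and
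$$\mathrm{dist}(z_{t_j},\ell_j\mathbb Z)\ge2w_j,\qquad\sup_{t_j\le t\le t_j+u_j}|z_t-z_{t_j}|\le w_j,\qquad|\Pi_jX_{t_j}|+2|\Pi_j\xi_{t_j}|\le\Lambda_j.$$
The process $z$ is a one-dimensional Ornstein--Uhlenbeck process perturbed by a bounded drift. By Girsanov's theorem, the law of $z_{t_j}$ is within $C\sqrt{t_j}$ in total variation of a centered Gaussian law with variance of order $\ell_j$. Also $w_j\ll\ell_j\ll\sqrt{\ell_j}$ and $u_j\ll w_j^2$. Together with Lemma \ref{L7}(1), this shows that
$$\P(E_j)\to1,\qquad\P(\beta_j=1)\to\tfrac12\qquad\text{as }k_j\to\infty,$$
uniformly in the choice of the other $k_i$. We arrange that $\P(E_j^c)\le2^{-j-6}$ and $\Lambda_j\e^{-\Lambda_j^\theta}\le w_j/4$.

On $E_j$ we have $\chi_j(z_t)=\beta_j$ throughout $[t_j,t_j+u_j]$. So at time $t_j+u_j$,
$$|\Pi_jX-(1+d_j\beta_j)\Pi_j\xi|\le\Lambda_j\e^{-\Lambda_ju_j}\le w_j/4.$$
By Lemma \ref{L7}(2), $\psi_j(|\Pi_jX_t|)=\beta_j$ on $E_j$ for $t\in[t_j+u_j,1]$. Therefore, on $E_{j+1}$,
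\begin{equation}\label{Ts}
\Big|z_{t_j}-\ell_j\beta_{j+1}-\int_0^{t_j}\e^{-\lambda_1(t_j-s)}\<e_1,\d W_s\>\Big|\le\e^{\lambda_1}t_{j+1}.
\end{equation}

(c) \emph{Resampling.} Suppose that $X$ is strong. Let $X'$ be the same functional of a noise whose increments are independent of $W$ on $[0,t_m]$ and equal to those of $W$ afterwards. Primes will denote objects associated with $X'$. Then $\beta_m$ and $\beta_m'$ are independent, so $\P(\beta_m\ne\beta_m')\to\frac12$ as $m\to\infty$.

Let $j<m$. By \eqref{Ts}, on $E_{j+1}\cap E'_{j+1}$,
$$|z_{t_j}-z'_{t_j}-\ell_j(\beta_{j+1}-\beta'_{j+1})|\le2\e^{\lambda_1}t_{j+1}+|N_j|,$$
where $N_j$ is a centered Gaussian variable with variance at most $2t_{j+1}$. If $k_{j+1}$ is large enough, the right side is less than $2w_j$ outside an event of probability $2^{-j-6}$, for every $m>j$. In that case, and on $E_j$, the inequality $\beta_{j+1}\ne\beta'_{j+1}$ forces $\beta_j\ne\beta_j'$. Summing the exceptional probabilities, we obtain
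$$\P(\beta_1\ne\beta_1')\ge\P(\beta_m\ne\beta_m')-3\cdot2^{-6}\ge\tfrac14\qquad\text{for all large }m.$$
But $\beta_1$ is a function of $W$, and the $\sigma$-fields generated by the increments after $t_m$ increase to $\sigma(W)$. Hence $\P(\beta_1\ne\beta_1')\to0$, a contradiction.
\end{proof}

\end{document}
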